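\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator*{\argmax}{argmax}
\DeclareMathOperator{\tr}{tr}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\toD}{\stackrel{\mathcal D}{\to}}
\newcommand{\toP}{\stackrel{P}{\to}}
\allowdisplaybreaks

\begin{document}

\title[Rate optimal estimation of the time of change]{Rate optimal estimation of the time of change in dependent panel data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the estimation of a common time of change in the means of $N$ dependent time series of length $T$. We subtract from the squared CUSUM process a correction that has no tuning parameter and cancels exactly the bias caused by any stationary error process. Let $\Delta$ and $\Gamma$ be the sums of the squared changes and of the squared loadings in the common factor model of Horv\'ath, Hu\v{s}kov\'a, Rice and Wang. Their condition $T\Delta/(N+\Gamma^2)\to\infty$ for consistency is reduced to $T\Delta/(N+\Gamma^2)^{1/2}\to\infty$. We prove that the new condition is necessary and that the rate of the estimator is minimax optimal. These results use only long run moment bounds, and they allow any relation between $N$ and $T$. Under an additional central limit condition, one limit theorem with a random norming covers small changes, high dimension and strong factors together. It yields confidence intervals that require no knowledge of which effect dominates.
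\end{abstract}

\maketitle

\section{Introduction}

This paper is about dating a shift that occurs at the same time in the means of $N$ time series, each observed $T$ times. If a shock is spread thinly over many series, then no single series reveals it, and it is natural to add up the squared CUSUM processes of all of them. The sum also accumulates their variances. For independent series this bias is proportional to $N$, while the random fluctuations grow only like $N^{1/2}$. Under serial dependence the bias involves the unknown autocovariances at all lags.

Bai (2010) studied the least squares estimator for independent panels, and Kim (2011, 2014) allowed for common factors. Our starting point is Horv\'ath, Hu\v{s}kov\'a, Rice and Wang (2017), hereafter HHRW, whose results we number as in the arXiv version. They obtained the consistency and the limit laws of the CUSUM estimator under long run moment conditions. Their Assumption 2.5 is equivalent to
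\begin{equation}\label{old}
T\Delta/(N+\Gamma^2)\to\infty ,
\end{equation}
where $\Delta$ is the sum of the squared changes and $\Gamma$ is the sum of the squared factor loadings. Bhattacharjee et al.\ (2019) treated least squares for vector linear processes, again with $T\Delta/N\to\infty$. On the other hand, tests can detect changes for which $T\Delta$ is of order about $N^{1/2}$; see Enikeeva and Harchaoui (2019) and Liu et al.\ (2021).

Two later papers are closest to ours. Wang and Shao (2023) deleted the diagonal terms from the criterion, following Chen and Qin (2010). They derived a rate and a limit law near the detection boundary. Their observations are independent over time, the covariance matrix has no dominant eigenvalue, and the signal must exceed the boundary by a logarithmic factor. Wang et al.\ (2026) allow serial dependence. Like Li et al.\ (2019), they subtract an estimate of the bias built from the lags up to a bandwidth. They assume sub-Gaussian errors, rapidly decaying dependence, bounded eigenvalues and a restriction on the growth of $N$. Their Theorem 7(i) gives consistency if $T\Delta/N^{1/2}\to\infty$, with error $O_P((TM)^{1/2})$, where $M=1/\Delta+N/(T\Delta^2)=o(T)$. Other related work includes the tests of Horv\'ath et al.\ (2022) for strongly dependent panels, and the moving sums of Li et al.\ (2024) and Wu (2026). The bias of a moving sum is constant in time, but a window length must be chosen.

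We go beyond these results in three directions. First, we replace \eqref{old} with
\begin{equation}\label{new}
T\Delta/(N+\Gamma^2)^{1/2}\to\infty ,
\end{equation}
and we bound the error of the estimator for all $N$ and $T$. When the eigenvalues are bounded, the error is $O_P(M)$ rather than $O_P((TM)^{1/2})$. Second, we show that neither \eqref{new} nor the rate can be improved by any estimator. Third, we prove a limit theorem, with an estimable norming, on the whole range where the estimator is consistent and its rate diverges. The limits of HHRW and of Wang and Shao arise at different ends of this range. The idea of subtracting an estimated bias is taken from the papers above. The new ingredient is a correction that is exact at all lags and whose noise is locally negligible.

Section \ref{sec-main} states the assumptions and the main results, and Section \ref{sec-exa} verifies the assumptions for several models. The norming is estimated in Section \ref{sec-norm}. Proofs are in Appendices \ref{app-a} and \ref{app-b}.

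\section{Assumptions and main results}\label{sec-main}

We observe vectors in $\mathbb R^N$ satisfying
\begin{equation}\label{model}
X_t=\mu+\delta\one\{t>t_0\}+Z_t,\qquad 1\le t\le T,
\end{equation}
where $T\geq3$ and $\Delta=|\delta|^2>0$. Here $|\cdot|$ is the Euclidean norm of a vector or the cardinality of a set. The model of HHRW is the special case
\begin{equation}\label{factor}
Z_t=\gamma\eta_t+e_t,\qquad \Gamma=|\gamma|^2,\qquad \Sigma=\delta^\top\gamma ,
\end{equation}
with a scalar factor $\eta_t$ and independent idiosyncratic series $e_{i,t}$, $1\le i\le N$. Limits are taken along a sequence of models in which $N\ge1$, the parameters and the law of the errors may all vary.

\begin{assumption}\label{as-t}
$\alpha T\le t_0\le(1-\alpha)T$ for some fixed $0<\alpha\le1/4$.
\end{assumption}

The letters $I$ and $J$ denote intervals of integers. For a sequence $x$ and an array $y$ we write $x(I)=\sum_{s\in I}x_s$ and $y(I,J)=\sum_{s\in I,u\in J}y(s,u)$. For a fixed $0<\beta<1/2$ let
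\[
[x]_I=\max_{I'\subset I}\Big(\frac{|I|}{|I'|}\Big)^{\beta}|x(I')|,\qquad
[y]_{I,J}=\max_{I'\subset I,\,J'\subset J}\Big(\frac{|I||J|}{|I'||J'|}\Big)^{\beta}|y(I',J')|,
\]
where the maxima are over nonempty subintervals.

\begin{assumption}\label{as-m}
There are a nonrandom function $\rho$ and a number $\Xi>0$, both allowed to vary with the model, and a fixed $C_0$ with the following property. If $K(s,u)=Z_s^\top Z_u-\rho(|s-u|)$, then for all $I,J\subset\{1,\dots,T\}$
\[
E[\delta^\top Z]_I\le C_0(\Xi|I|)^{1/2},\qquad E[K]_{I,J}\le C_0(T\Xi|I||J|)^{1/2}.
\]
\end{assumption}

Assumption \ref{as-m} follows from ordinary long run moment bounds. Example \ref{ex-f} shows that under the moment conditions of HHRW it holds in \eqref{factor} with
\begin{equation}\label{xi-f}
\Xi=\Delta+\Sigma^2+(N+\Gamma^2)/T .
\end{equation}
The accuracy of our estimators is described by
\[
M=\Xi/\Delta^2 .
\]

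Let $Y_a=X_{a+1}-X_a$ and $r(t,a)=\min(t,a)-ta/T$. The CUSUM process can be written as
\[
Q(t)=\sum_{s=1}^tX_s-\frac tT\sum_{s=1}^TX_s=-\sum_{a=1}^{T-1}r(t,a)Y_a ,
\]
and HHRW maximize $|Q(t)|^2$. With the taper $w_a=a(T-a)$ we define
\[
\hat c(h)=\sum_{a=1}^{T-1-h}w_aw_{a+h}Y_a^\top Y_{a+h}\bigg/\sum_{a=1}^{T-1-h}w_aw_{a+h},\qquad 0\le h\le T-2 .
\]
Our criterion and estimator are
\begin{equation}\label{U}
U(t)=|Q(t)|^2-\sum_{a,b=1}^{T-1}r(t,a)r(t,b)\hat c(|a-b|),\qquad \hat t=\argmax_{1\le t<T}U(t).
\end{equation}
Ties are resolved by taking the smallest maximizer. If $\delta=0$, then $EU(t)=0$ for every $t$ and for every stationary error process with finite variance.

We also use a weighted version, whose limit law turns out to be free of parameters. Let $q(x)=x(1-x)$, $\omega(x)=\{q^2(x)-10q^4(x)\}^{-1/2}$ and
\[
\bar t=\argmax_{\hat t/2\le t\le(T+\hat t)/2}\omega(t/T)U(t).
\]

\begin{theorem}\label{th-rate}
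If Assumptions \ref{as-t} and \ref{as-m} hold, then for all $N\ge1$, $T\ge3$ and $k\ge1$
\begin{equation}\label{rate}
P\{|\hat t-t_0|\ge k\}\le C(M/k)^{1/2},
\end{equation}
where $C$ depends only on $\alpha$, $\beta$ and $C_0$. The same bound holds for $\bar t$ if $T\ge T_0(\alpha)$.
\end{theorem}

For the factor model we put
\[
M^*=\frac{1+\Gamma}{\Delta}+\frac{N}{T\Delta^2}.
\]

\begin{corollary}\label{cor}
Suppose that \eqref{factor}, Assumption \ref{as-t} and the moment conditions \eqref{mom-f} of Example \ref{ex-f} hold.

{\rm(a)} $P\{|\hat t-t_0|\ge k\}\le C(M^*/k)^{1/2}$ for all $k\geq1$.

{\rm(b)} If \eqref{new} holds, then $(\hat t-t_0)/T\toP0$.

{\rm(c)} If $\Delta\to\infty$, $\Sigma/\Delta\to0$ and $T\Delta^2/(N+\Gamma^2)\to\infty$, then $P\{\hat t=t_0\}\to1$.
\end{corollary}

To see the size of the gain, let all $N$ changes be of order $d$. Without a factor, \eqref{old} requires $Td^2\to\infty$, while \eqref{new} requires $Td^2N^{1/2}\to\infty$. With loadings of order one, the two requirements are $Td^2/N\to\infty$ and $Td^2\to\infty$. Part (c) weakens the growth conditions in Theorem 2.1 of HHRW, and it also applies when $T$ is fixed. In that case $\Delta/(N^{1/2}+\Gamma)\to\infty$ suffices. Their Remarks 2.1 and 2.2 require $\Delta/N\to\infty$ unless the errors are serially uncorrelated.

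The next result shows that Corollary \ref{cor} is sharp.

\begin{theorem}\label{th-low}
In \eqref{factor}, let all $e_{i,t}$ and $\eta_t$ be independent standard normal, and let $\mu=0$ and $\gamma$ be known. For all $\Delta>0$, all integers $1\le t<t+k<T$ and every estimator $t^*$,
\[
\max_{t_0\in\{t,t+k\}}\ \sup_{|\delta|^2=\Delta}P\{|t^*-t_0|\ge k/2\}\ge\tfrac14\exp(-6k/M^*).
\]
\end{theorem}

Hence, for given $N$, $T$, $\Delta$ and $\Gamma$, the minimax error is of order $\min(M^*,T)$ when $M^*\geq1$. Uniformly consistent estimation of $t_0/T$ is possible if and only if $M^*/T\to0$, which is \eqref{new}. Uniform exact recovery of $t_0$ is possible if and only if $M^*\to0$.

For the limit law we assume that finitely many long block sums are nearly Gaussian. Let $\bar Z(I)=Z(I)/|I|^{1/2}$, and let $\asymp$ denote equality of orders.

\begin{assumption}\label{as-g}
There is a nonnegative definite matrix $\Omega$ with $\delta^\top\Omega\delta+\tr(\Omega^2)/T\asymp\Xi$ such that the following holds. For every fixed $L$ and all disjoint $I_1,\dots,I_L\subset\{1,\dots,T\}$ with $\min_l|I_l|\to\infty$, there are, on an enlarged probability space, independent $N(0,\Omega)$ vectors $G_1,\dots,G_L$ such that
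\begin{gather*}
\delta^\top(\bar Z(I_l)-G_l)=o_P(\Xi^{1/2}),\qquad |\Omega^{1/2}(\bar Z(I_l)-G_l)|=o_P((T\Xi)^{1/2}),\\
K(I_l,I_m)/(|I_l||I_m|)^{1/2}-G_l^\top G_m=o_P((T\Xi)^{1/2})\qquad\text{for } l\ne m .
\end{gather*}
\end{assumption}

The matrix $\Omega$ is the long run covariance matrix, and its spectrum is arbitrary. Section \ref{sec-exa} derives Assumption \ref{as-g} from scalar central limit theorems. Let $r_0=r(t_0,t_0)$, and let $\tilde\delta=-Q(t_0)/r_0$ be the difference between the sample means after and before the change. The norming is the random variable
\[
\tilde\Xi=\tilde\delta^\top\Omega\tilde\delta .
\]
Let $W$ be a two-sided standard Wiener process. Put $g_\vartheta(u)=(1-\vartheta)|u|$ for $u<0$ and $g_\vartheta(u)=\vartheta u$ for $u\ge0$.

\begin{theorem}\label{th-lim}
Suppose that Assumptions \ref{as-t}--\ref{as-g} hold, $t_0/T\to\theta$, $M\to\infty$ and $M/T\to0$. Then $\tilde\Xi/\Xi$ and $\Xi/\tilde\Xi$ are $O_P(1)$, and
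\begin{align}
\Delta^2(\bar t-t_0)/\tilde\Xi&\toD\argmax_u\{W(u)-|u|/2\},\label{lim-bar}\\
\Delta^2(\hat t-t_0)/\tilde\Xi&\toD\argmax_u\{W(u)-g_\vartheta(u)\},\label{lim-hat}
\end{align}
where $\vartheta=\theta+10q^2(\theta)(1-2\theta)\in(0,1)$.
\end{theorem}

\begin{remark}\label{rem-norm}
In the factor model, under all conditions of Example \ref{ex-f} and with $N\to\infty$,
\begin{equation}\label{norm-f}
\tilde\Xi=\sum_{i=1}^N\sigma_i^2\delta_i^2+\frac{1}{Tq(\theta)}\sum_{i=1}^N\sigma_i^4+\Big(\Sigma+\frac{\Gamma\cN}{(Tq(\theta))^{1/2}}\Big)^2+o_P(\Xi).
\end{equation}
Here $\sigma_i^2$ is the long run variance of $e_{i,t}$ and $\cN$ is standard normal. Under \eqref{old} this reduces to $\sum_i\sigma_i^2\delta_i^2+\Sigma^2$, the norming of Theorems 2.2(a), 2.3(a) and 2.4 of HHRW. If the second term dominates, we recover the norming and the limit of Wang and Shao (2023), now with serial dependence and without the logarithmic factor. If $\Gamma^2/T$ is of order $\Xi$, the norming stays random in the limit.
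\end{remark}

When $M$ is bounded, the limit is supported on the integers and depends on the law of the errors. Let $\pi_t(s)=\one\{s\le t\}-t/T$. Define $\mathcal L(0)=0$ and
\[
\mathcal L(j)-\mathcal L(j-1)=-\frac1\Delta\Big\{\tilde\delta^\top Z_{t_0+j}+\frac1{r_0}\sum_{s=1}^T\pi_{t_0}(s)\rho(|s-t_0-j|)\Big\}.
\]

\begin{theorem}\label{th-int}
Suppose that Assumptions \ref{as-t} and \ref{as-m} hold, $T\to\infty$, $t_0/T\to\theta$ and $M=O(1)$. Let the finite dimensional distributions of $\mathcal L$ converge to those of a process $\mathfrak G$. If $\mathfrak G-g_\vartheta$ has an a.s.\ unique maximizer over the integers, then $\hat t-t_0$ converges in distribution to it. The same is true of $\bar t$ with $g_{1/2}$ in place of $g_\vartheta$.
\end{theorem}

In the factor model with $N+\Gamma^2=o(T\Delta^2)$, the increments of $\mathcal L$ are $-\delta^\top Z_{t_0+j}/\Delta+o_P(1)$. These are the sums whose limits appear in Theorems 2.2(b) and 2.3(b) of HHRW.

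\begin{remark}\label{rem-old}
(i) Let $T\to\infty$ and $\sum_{h<T}|\rho(h)|=o(T\Delta)$. Then \eqref{rate} for large $T$, \eqref{lim-hat} and Theorem \ref{th-int} also hold for the uncorrected estimator of HHRW, with $\theta$ in place of $\vartheta$. So if $\sum_h|\rho(h)|=O(N)$, their own estimator needs only $T\Delta/(N+\Gamma)\to\infty$.

(ii) In general a correction is needed. Let $\gamma=0$, and let the panels be independent copies of a fixed Gaussian MA(1) process with positive lag one correlation. Suppose that \eqref{new} holds and $T\to\infty$. If $T\Delta/N\to0$, the estimator of HHRW divided by $T$ tends in probability to $1/2$, whatever $\theta$ is. If $T^2\Delta/N\to0$, so does the estimator of Bai (2010), which maximizes $|Q(t)|^2/q(t/T)$.
\end{remark}

\section{Examples}\label{sec-exa}

We write $\|\cdot\|_p$ for the $L^p$ norm and $\|\cdot\|_{\rm F}$ for the Frobenius norm. We use the inequality of Burkholder (1973) in the following form: for martingale differences $d_i$ and $p\ge2$,
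\begin{equation}\label{burk}
\Big\|\sum_id_i\Big\|_p^2\le C_p\sum_i\|d_i\|_p^2 .
\end{equation}

\begin{lemma}\label{tools}
{\rm(i)} Let $p>2$ and $\beta<1/2-1/p$. If $\|x(I)\|_p\le A|I|^{1/2}$ for all $I$, then $\|[x]_I\|_p\le CA|I|^{1/2}$. If $\|y(I,J)\|_p\le A(|I||J|)^{1/2}$ for all $I,J$, then $\|[y]_{I,J}\|_p\le CA(|I||J|)^{1/2}$.

{\rm(ii)} Let $p\ge2$, and let $(x_i,y_i)$ be independent centered pairs with $\|x_i\|_{2p}\le A$ and $\|y_i\|_{2p}\le A'$. Then for every matrix $H$,
\[
\|x^\top Hy-Ex^\top Hy\|_p\le CAA'\|H\|_{\rm F}.
\]
\end{lemma}

Call a family of scalar sequences $\xi_i$ \emph{block normal} if, for every fixed $L$, the vector $(\xi_i(I_l)/|I_l|^{1/2})_{l\le L}$ tends in distribution to a standard normal vector. The convergence is required along every choice of indices $i$ and of disjoint intervals with $\min_l|I_l|\to\infty$. We also use the moment bound
\begin{equation}\label{mom-xi}
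\sup_i\|\xi_i(I)\|_\kappa\le C|I|^{1/2}\quad\text{for all $I$, with some }\kappa>4 .
\end{equation}

Weak convergence together with convergence of fourth moments is equivalent to convergence in the $L^4$ Wasserstein metric (Bickel and Freedman, 1981, Lemma 8.3). Therefore, if the $\xi_i$ are independent, block normal and satisfy \eqref{mom-xi}, we can couple each of them separately with a normal vector. This gives independent standard normal variables $z_{l,i}$ such that the pairs $(\xi_i,(z_{l,i})_{l\le L})$ are independent in $i$ and
\begin{equation}\label{couple}
\max_{i,l}\big\|\xi_i(I_l)/|I_l|^{1/2}-z_{l,i}\big\|_4\to0 .
\end{equation}

\begin{example}\label{ex-l}
Let $Z_t=\sum_{j\ge0}A_j\xi_{t-j}$. The coordinates of the vector $\xi_t$, of any finite dimension, are independent, centered, stationary sequences satisfying \eqref{mom-xi}. Put $\bar A=\sum_jA_j\neq0$, $\Omega=\bar A\bar A^\top$ and $\Xi=\delta^\top\Omega\delta+\tr(\Omega^2)/T$. Suppose that for a fixed summable sequence $a_j$
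\begin{equation}\label{aj}
|A_j^\top\delta|\le a_j\Xi^{1/2},\qquad \|A_jA_j^\top\|_{\rm F}\le a_j^2(T\Xi)^{1/2}.
\end{equation}
If $A_j=0$ for $j\ge1$, then \eqref{aj} holds with $a_0=1$ for \emph{every} matrix $A_0$. Thus any number of factors of any strengths is allowed. Condition \eqref{aj} also holds if the operator norms of the $A_j$ have a fixed summable bound and the eigenvalues of $\Omega$ are bounded away from zero.

The Cauchy--Schwarz inequality for traces gives
\[
\|A_j^\top A_{j'}\|_{\rm F}\le a_ja_{j'}(T\Xi)^{1/2},\qquad \|\Omega^{1/2}A_j\|_{\rm F}\le a_j(T\Xi)^{1/2}.
\]
Let $\rho(h)=EZ_0^\top Z_h$. We apply \eqref{burk} and Lemma \ref{tools}(ii) term by term to $Z(I)=\sum_jA_j\xi(I-j)$. With $p=\kappa/2>2$ this yields
\[
\|\delta^\top Z(I)\|_p\le C(\Xi|I|)^{1/2},\qquad \|K(I,J)\|_p\le C(T\Xi|I||J|)^{1/2}.
\]
Assumption \ref{as-m} now follows from Lemma \ref{tools}(i).

If the coordinates of $\xi_t$ are also block normal, take $G_l=\bar Az_l$ with $z_l$ from \eqref{couple}. The numbers
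\[
\epsilon_j=\max_{i,l}\|\xi_i(I_l-j)/|I_l|^{1/2}-z_{l,i}\|_4
\]
are bounded, and they tend to $0$ for each fixed $j$. Write
\[
\bar Z(I_l)^\top\bar Z(I_m)-G_l^\top G_m=(\bar Z(I_l)-G_l)^\top\bar Z(I_m)+G_l^\top(\bar Z(I_m)-G_m),
\]
and note that $EG_l^\top G_m=0$ for $l\neq m$. The same inequalities, with $p=2$, bound the $L^2$ norms of the three errors in Assumption \ref{as-g} by $C\sum_ja_j\epsilon_j$ times $\Xi^{1/2}$, $(T\Xi)^{1/2}$ and $(T\Xi)^{1/2}$, respectively. Since $\sum_ja_j\epsilon_j\to0$, Assumption \ref{as-g} holds.
\end{example}

\begin{example}\label{ex-f}
In \eqref{factor}, let the sequences $e_i$ be independent, centered and stationary. Suppose that for some $\kappa>4$, some $\bar\kappa>2$ and all $I$
\begin{equation}\label{mom-f}
\frac1N\sum_{i=1}^N\|e_i(I)\|_\kappa^4\le C|I|^2,\qquad \max_i\|e_i(I)\|_{\bar\kappa}+\|\eta(I)\|_{\bar\kappa}\le C|I|^{1/2}.
\end{equation}
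These bounds follow from Assumptions 2.1, 2.3(ii), 2.4 and 2.7(ii) of HHRW. (They list the last of these only for their limit laws.) The factor may depend on the $e_i$ in any way. With $\rho(h)=Ee_0^\top e_h$ we have
\begin{align*}
K(I,J)={}&\sum_{i=1}^N\{e_i(I)e_i(J)-Ee_i(I)e_i(J)\}+\Gamma\eta(I)\eta(J)\\
&+\eta(I)\gamma^\top e(J)+\eta(J)\gamma^\top e(I).
\end{align*}
By \eqref{burk} and the Cauchy--Schwarz inequality, the first sum has $L^{\kappa/2}$ norm at most $C(N|I||J|)^{1/2}$. Also $\|v^\top e(I)\|_{\bar\kappa}\le C|v||I|^{1/2}$ for every vector $v$. The seminorm $[\,\cdot\,]_{I,J}$ of a product is the product of the seminorms of its factors. So Lemma \ref{tools}(i) and the Cauchy--Schwarz inequality give
\[
E[K]_{I,J}\le C\{(N+\Gamma^2)|I||J|\}^{1/2},\qquad E[\delta^\top Z]_I\le C\{(\Delta+\Sigma^2)|I|\}^{1/2}.
\]
This is Assumption \ref{as-m} with \eqref{xi-f}.

Suppose in addition that $\eta$ is block normal and independent of the $e_i$. Suppose also that the sequences $e_i/\sigma_i$ are block normal and satisfy \eqref{mom-xi}, with $\sigma_i$ bounded away from $0$ and $\infty$. Let $\Omega_e={\rm diag}(\sigma_i^2)$ and $\Omega=\Omega_e+\gamma\gamma^\top$. Take $G_l=\Omega_e^{1/2}z_l+\gamma\cN_l$, where $z_l$ is from \eqref{couple} and the $\cN_l$ are standard normal, independent of each other and of the $z_l$, with $\eta(I_l)/|I_l|^{1/2}-\cN_l=o_P(1)$. By the expansion of $K$ above and Lemma \ref{tools}(ii), the first error in Assumption \ref{as-g} is $o_P(\Delta^{1/2}+|\Sigma|)$. The other two are $o_P(N^{1/2}+\Gamma)$. Hence Assumption \ref{as-g} holds.
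\end{example}

\begin{example}
Let $\xi_{i,t}=f_i(\varepsilon_{i,t},\varepsilon_{i,t-1},\dots)$ be centered, with long run variance one and with innovations that are i.i.d.\ in $t$. Put $\xi^{(m)}_{i,t}=E(\xi_{i,t}\mid\varepsilon_{i,t},\dots,\varepsilon_{i,t-m})$ and $d_m=\sup_i\|\xi_{i,0}-\xi_{i,0}^{(m)}\|_\kappa$ with some $\kappa>4$. Suppose that $\sup_i\|\xi_{i,0}\|_\kappa<\infty$ and $\sum_md_m<\infty$. For ARMA and GARCH sequences with enough moments the approximation error decays geometrically; see H\"ormann (2008) for the latter.

We decompose the variables into martingale projections, as in Wu (2005). The projection of $\xi_{i,t}$ at lag $j\geq1$ has $L^\kappa$ norm at most $2d_{j-1}$. Hence \eqref{burk} gives \eqref{mom-xi} and
\[
\|\xi_i(I)-\xi^{(m)}_i(I)\|_\kappa\le C|I|^{1/2}\Big\{(m+1)d_m+\sum_{j\ge m}d_j\Big\}.
\]
The expression in braces tends to $0$, because $d_m\le2d_j$ for $j\le m$. The central limit theorem for $m$-dependent arrays with bounded $\kappa$th moments now shows that the family is block normal.
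\end{example}

\section{Estimation of the norming sequences}\label{sec-norm}

To use \eqref{lim-bar} we need estimates of $\Delta$ and $\tilde\Xi$. For the first we take
\[
\hat\Delta=T^{-2}\omega^2(\hat t/T)U(\hat t).
\]
For the second we follow Section 4 of HHRW in using increments of the criterion near its maximum. We take second differences to remove the drift, and a median to discard the difference that straddles $t_0$.

Let $b=\lfloor T^{1/2}\rfloor$, let $\mathcal G$ be the set of multiples of $2b$ in $(b,T-b)$, and put
\[
D(s)=U(s+b)-2U(s)+U(s-b).
\]
Let $\Phi$ be the standard normal distribution function and $z=\Phi^{-1}(3/4)$. For a set $A$ define
\[
V(A)=\frac{{\rm median}\{D^2(s):s\in\mathcal G\cap A\}}{8bz^2r^2(\hat t,\hat t)},
\]
with $V(A)=1$ if $\mathcal G\cap A$ is empty. A first pass chooses the window, and a second gives the estimate:
\[
\ell=\{TV([T/4,3T/4])\}^{1/2}/\hat\Delta,\qquad \hat\Xi=V([\hat t-\ell,\hat t+\ell]).
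\]

\begin{theorem}\label{th-ci}
Under the conditions of Theorem \ref{th-lim}, $\hat\Delta/\Delta\toP1$ and $\hat\Xi/\tilde\Xi\toP1$. Consequently,
\[
\hat\Delta^2(\bar t-t_0)/\hat\Xi\toD\argmax_u\{W(u)-|u|/2\}.
\]
\end{theorem}

The limit is symmetric, and its $95$th percentile is about $7.69$. So $\bar t\pm7.69\,\hat\Xi/\hat\Delta^2$ is an asymptotic $90\%$ confidence interval. It requires no estimate of $\Omega$, of the loadings or of the number of factors.

\section{Conclusion}

Cancelling the bias of the squared CUSUM process exactly lowers the signal needed for consistency from \eqref{old} to the necessary condition \eqref{new}. It also gives the minimax rate and a single limit law across the regimes.

The results have some limits. Optimality refers to the order of the error in the worst case over the direction of $\delta$. For particular directions, estimating the factors may do better (cf.\ Kim, 2014). The Gaussian approximation in Theorems \ref{th-lim} and \ref{th-ci} is an additional condition, not a consequence of the assumptions of HHRW. We have verified it for linear filters of independent series, but not under the general cumulant conditions of Wang and Shao (2023). The confidence intervals are justified when $M\to\infty$, and we have not studied their finite sample coverage.

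\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Bai, J. (2010) Common breaks in means and variances for panel data. {\it Journal of Econometrics} 157, 78--92.

Bhattacharjee, M., M.\ Banerjee \& G.\ Michailidis (2019) Change point estimation in panel data with temporal and cross-sectional dependence. arXiv:1904.11101.

Bickel, P.J.\ \& D.A.\ Freedman (1981) Some asymptotic theory for the bootstrap. {\it Annals of Statistics} 9, 1196--1217.

Burkholder, D.L. (1973) Distribution function inequalities for martingales. {\it Annals of Probability} 1, 19--42.

Chen, S.X.\ \& Y.-L.\ Qin (2010) A two-sample test for high-dimensional data with applications to gene-set testing. {\it Annals of Statistics} 38, 808--835.

Enikeeva, F.\ \& Z.\ Harchaoui (2019) High-dimensional change-point detection under sparse alternatives. {\it Annals of Statistics} 47, 2051--2079.

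H\"ormann, S. (2008) Augmented GARCH sequences: dependence structure and asymptotics. {\it Bernoulli} 14, 543--561.

Horv\'ath, L., M.\ Hu\v{s}kov\'a, G.\ Rice \& J.\ Wang (2017) Asymptotic properties of the CUSUM estimator for the time of change in linear panel data models. {\it Econometric Theory} 33, 366--412. Preprint: Estimation of the time of change in panel data, arXiv:1503.04455.

Horv\'ath, L., Z.\ Liu, G.\ Rice \& Y.\ Zhao (2022) Detecting common breaks in the means of high dimensional cross-dependent panels. {\it Econometrics Journal} 25, 362--383.

Kim, D. (2011) Estimating a common deterministic time trend break in large panels with cross sectional dependence. {\it Journal of Econometrics} 164, 310--330.

Kim, D. (2014) Common breaks in time trends for large panel data with a factor structure. {\it Econometrics Journal} 17, 301--337.

Li, J., L.\ Chen, W.\ Wang \& W.B.\ Wu (2024) $\ell^2$ inference for change points in high-dimensional time series via a Two-Way MOSUM. {\it Annals of Statistics} 52, 602--627.

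Li, J., M.\ Xu, P.-S.\ Zhong \& L.\ Li (2019) Change point detection in the mean of high-dimensional time series data under dependence. arXiv:1903.07006.

Liu, H., C.\ Gao \& R.J.\ Samworth (2021) Minimax rates in sparse, high-dimensional change point detection. {\it Annals of Statistics} 49, 1081--1112.

Tsybakov, A.B. (2009) {\it Introduction to Nonparametric Estimation.} Springer.

van der Vaart, A.W.\ \& J.A.\ Wellner (1996) {\it Weak Convergence and Empirical Processes.} Springer.

Wang, R.\ \& X.\ Shao (2023) Dating the break in high-dimensional data. {\it Bernoulli} 29, 2879--2901.

Wang, X., L.\ Zhou, J.\ Liu \& L.\ Feng (2026) High-dimensional change point analysis for temporally dependent data. arXiv:2607.20828.

Wu, W.B. (2005) Nonlinear system theory: another look at dependence. {\it Proceedings of the National Academy of Sciences} 102, 14150--14154.

Wu, W.B. (2026) Gaussian quadratic calibration for Euclidean MOSUM under strong cross-sectional dependence. arXiv:2612.02796.

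}

\appendix

\section{Proofs of the results in Sections \ref{sec-main} and \ref{sec-exa}}\label{app-a}

Let $\nu=(T\Xi)^{1/2}$ and $\mathbb T=\{1,\dots,T\}$. Assumptions \ref{as-t} and \ref{as-m} are in force in Lemmas \ref{l-dec}--\ref{l-gauss}. The positive constants $c$ and $C$ depend only on those in the assumptions and on a fixed $0<\epsilon<1/2$. We write $\partial$ for the forward difference and $\nabla^2$ for the central second difference.

All the noise is collected in the array
\[
K^*(s,u)=K(s,u)+\one\{s>t_0\}\delta^\top Z_u+\one\{u>t_0\}\delta^\top Z_s,\qquad s,u\in\mathbb T .
\]
Let $f$ be $K^*$ with its row and column means subtracted and its grand mean added, and set $f=0$ outside $\mathbb T^2$. For all integers $a,b$ put $F(a,b)=\sum_{s\le a,u\le b}f(s,u)$. Then $F$ is symmetric and vanishes outside $\{1,\dots,T-1\}^2$. On $\{0,\dots,T\}^2$,
\[
F(a,b)=\sum_{s,u\in\mathbb T}\pi_a(s)\pi_b(u)K^*(s,u).
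\]

Next, for integers $h$ let
\[
R_t(h)=\sum_ar(t,a)r(t,a+h),\qquad \varpi(h)=\sum_aw_aw_{a+h},
\]
with both sums over $1\le a,a+h<T$. For $0\le h\le T-2$ and $n=T-h$ we have $w_aw_{a+h}=\{a(n-a)\}^2+hTa(n-a)$. Direct summation therefore gives
\begin{equation}\label{varpi}
\varpi(h)=\frac{(n^3-n)(n^2+1+5hT)}{30}\ge\frac{T^2n^3}{40},\qquad R_t(0)=\frac{w_t(2w_t+1)}{6T}.
\end{equation}
Let $\phi(h)=1/\varpi(h)$ for $|h|\le T-2$, and $\phi(h)=0$ otherwise. Define the linear functional
\begin{equation}\label{B}
\cB_tF=\sum_{a,b=1}^{T-1}R_t(b-a)\phi(b-a)w_aw_b\,\nabla_a^2\nabla_b^2F(a,b).
\end{equation}

\begin{lemma}\label{l-dec}
We have $U(t)=\Delta\psi_T(t)+\cE(t)$, where
\[
\psi_T(t)=r^2(t,t_0)-\frac{5w_t(2w_t+1)w_{t_0}^2}{T^2(T^4-1)},\qquad \cE(t)=F(t,t)-\cB_tF .
\]
Moreover, for all intervals $I$ and $J$,
\begin{equation}\label{f-bound}
E[f]_{I,J}\le C\nu(|I||J|)^{1/2}.
\end{equation}
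\end{lemma}

\begin{proof}
Since $Q(a)=\sum_s\pi_a(s)X_s$ and $\sum_{s>t_0}\pi_a(s)=-r(a,t_0)$,
\begin{equation}\label{QQ}
Q(a)^\top Q(b)=\Delta r(a,t_0)r(b,t_0)+F_\rho(a,b)+F(a,b),
\end{equation}
where $F_\rho(a,b)=\sum_{s,u}\pi_a(s)\pi_b(u)\rho(|s-u|)$. Because $\nabla^2Q(a)=Y_a$, the correction in \eqref{U} is $\cB_t$ applied to \eqref{QQ}.

For $1\le a,b<T$ and $h=b-a$,
\[
\nabla_a^2\nabla_b^2F_\rho(a,b)=2\rho(|h|)-\rho(|h+1|)-\rho(|h-1|),
\]
which depends only on $h$. The weights $\phi(h)w_aw_{a+h}$ sum to one over $a$. Therefore
\[
\cB_tF_\rho=\sum_{a,b=1}^{T-1}r(t,a)r(t,b)\nabla_a^2\nabla_b^2F_\rho(a,b)=F_\rho(t,t),
\]
and $\rho$ drops out of $U(t)$. Also $\nabla_a^2r(a,t_0)=-\one\{a=t_0\}$ for $1\le a<T$. So $\cB_t$ maps the first term of \eqref{QQ} to $\Delta R_t(0)\phi(0)w_{t_0}^2$, and \eqref{varpi} gives the formula for $\psi_T$.

For \eqref{f-bound} we may assume $I,J\subset\mathbb T$, since $\beta<1/2$. We have
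\begin{align*}
[K^*]_{I,J}&\le[K]_{I,J}+|I|[\delta^\top Z]_J+|J|[\delta^\top Z]_I,\\
[f]_{I,J}&\le[K^*]_{I,J}+\frac{|I|}T[K^*]_{\mathbb T,J}+\frac{|J|}T[K^*]_{I,\mathbb T}+\frac{|I||J|}{T^2}[K^*]_{\mathbb T,\mathbb T}.
\end{align*}
By Assumption \ref{as-m}, $E[K^*]_{I,J}\le3C_0\nu(|I||J|)^{1/2}$, and \eqref{f-bound} follows.
\end{proof}

Let $\bar\psi_T(t)=\psi_T(t)\omega(t/T)/\omega(t_0/T)$ and $\bar\cE(t)=\cE(t)\omega(t/T)/\omega(t_0/T)$.

\begin{lemma}\label{l-sig}
{\rm(i)} $\psi_T(t_0)-\psi_T(t)\ge cT|t-t_0|$ for all $1\le t<T$.

{\rm(ii)} The same holds for $\bar\psi_T$ if $\epsilon T\le t\le(1-\epsilon)T$ and $T$ is large enough.

{\rm(iii)} If $T\to\infty$, $t_0/T\to\theta$ and $k=o(T)$, then uniformly in $|j|\le k$
\begin{align*}
\psi_T(t_0+j)-\psi_T(t_0)&=-2r_0g_\vartheta(j)(1+o(1)),\\
\bar\psi_T(t_0+j)-\bar\psi_T(t_0)&=-2r_0g_{1/2}(j)(1+o(1)).
\end{align*}
\end{lemma}

\begin{proof}
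By symmetry it is enough to prove (i) for $t\le t_0$. There
\[
\psi_T(t)=r^2(t,t_0)\Big\{1-\frac{5t_0^2(T-t)(2(T-t)+1/t)}{T^4-1}\Big\}.
\]
The expression in braces increases with $t$. Since $w_{t_0}\le T^2/4$ and $T\ge3$, its value at $t_0$ is at least $1-5T^2(T^2+2)/\{8(T^4-1)\}\ge1/5$. Hence
\[
\psi_T(t_0)-\psi_T(t)\ge\{r_0^2-r^2(t,t_0)\}/5\ge cT|t-t_0| .
\]

Let $\psi(x,y)=(\min(x,y)-xy)^2-10q^2(x)q^2(y)$, so that $\omega(x)=\psi(x,x)^{-1/2}$. The difference $\psi_T(t)-T^2\psi(t/T,t_0/T)$ is $O(1)$, and its increments in $t$ are $O(1/T)$. It is therefore negligible in (ii) and (iii). For $x\le y$ we have $(1-x)y\ge\max(q(x),q(y))$, and so
\[
\omega(x)\omega(y)\psi(x,y)=\frac{x(1-y)}{y(1-x)}\cdot\frac{1-10(1-x)^2y^2}{\{(1-10q^2(x))(1-10q^2(y))\}^{1/2}}\le1-|x-y| .
\]
The left side is symmetric and equals $1$ at $x=y$. This proves (ii).

The left and right derivatives of $\psi(\cdot,\theta)$ at $\theta$ are $2q(\theta)(1-\vartheta)$ and $-2q(\theta)\vartheta$. Their sum is the derivative of $\psi(x,x)$ at $\theta$. Multiplying by $\omega(x)/\omega(\theta)$ thus subtracts half of this sum from each, which leaves $q(\theta)$ and $-q(\theta)$. Since $r_0/T\to q(\theta)$, (iii) follows. Finally, $\vartheta-1/2=(\theta-1/2)(1-20q^2(\theta))$, so $0<\vartheta<1$.
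\end{proof}

The next lemma is the main step. It shows that near a given point the correction fluctuates less than the CUSUM term, whose fluctuations are of order $\nu(Tk)^{1/2}$.

\begin{lemma}\label{l-corr}
We have $E\max_{1\le s<T}|\cB_sF|\le C\nu T$. If $\epsilon T\le t\le(1-\epsilon)T$ and $k\ge1$, then
\begin{equation}\label{corr}
E\max_{1\le s<T,\ |s-t|\le k}|\cB_sF-\cB_tF|\le C\nu T^{1/4}k^{3/4}.
\end{equation}
\end{lemma}

\begin{proof}
Write $n=n(h)=\max(T-|h|,1)$. A bounded shift of $h$ changes $n$ by a bounded factor. If $k\geq\epsilon T/2$ or $T$ is bounded, \eqref{corr} follows from the first claim. In proving \eqref{corr} we may thus assume that $T$ is large and that $\epsilon T/2\le s\le(1-\epsilon/2)T$.

{\it Step 1: differences of the kernels.} Let $x=s/T$, and extend $r(s,\cdot)$ by zero outside $[0,T]$. Its second difference equals $1-x$, $-1$ and $x$ at $0$, $s$ and $T$, and it vanishes elsewhere. Since $R_s$ is the autocorrelation of $r(s,\cdot)$,
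\begin{equation}\label{R4}
\nabla^2\nabla^2R_s=\{1+x^2+(1-x)^2\}\one_0-(1-x)\one_{\pm s}-x\one_{\pm(T-s)}+x(1-x)\one_{\pm T}.
\end{equation}
Here $\one_j$ is the unit mass at $j$, and $\one_{\pm j}=\one_j+\one_{-j}$. Summing inward from $\pm T$ gives, for all $s$,
\begin{equation}\label{R-b}
|\partial^lR_s(h)|\le Cn^{3-l},\qquad 0\le l\le3 .
\end{equation}
By \eqref{R4}, $|\partial^3(R_{s+1}-R_s)|\le C/T$, except at a bounded number of lags next to $\pm s$ and $\pm(T-s)$, where it is at most $C$. For $s$ in the restricted range, these lags have $n\ge cT$. Hence
\begin{equation}\label{R-inc}
\begin{gathered}
\sum_h|\partial^3(R_{s+1}-R_s)(h)|\le C,\\
|\partial^l(R_{s+1}-R_s)(h)|\le Cn^{3-l}/T\qquad(0\le l\le2).
\end{gathered}
\end{equation}

Similarly, $w$ cut off outside $[0,T]$ has second difference $T-1$ at $0$ and $T$, and $-2$ in between. So $|\nabla^2\nabla^2\varpi|\le CT$, except at $0$ and $\pm T$, where it is at most $CT^2$. Summing gives $|\partial^m\varpi(h)|\le CT^2n^{3-m}$ for $m\le3$. When $n>10$, we apply the product rule to $\phi\varpi=1$ and use the lower bound in \eqref{varpi}. Induction on $m$ then yields
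\begin{equation}\label{phi-b}
|\partial^m\phi(h)|\le CT^{-2}n^{-3-m},\qquad 0\le m\le4,
\end{equation}
with an extra factor $T$ if $m=4$ and $|h|\le4$. When $n\le10$, \eqref{phi-b} follows from $|\phi|\le CT^{-2}$.

{\it Step 2: summation by parts.} From now on $w_a=a(T-a)$ for all integers $a$, and $v(a,b)=\phi(b-a)w_aw_b$. Since $w_0=w_T=0$, the sum in \eqref{B} may be extended to $\mathbb Z^2$. Thus
\[
\cB_sF=\sum_{a,b=1}^{T-1}F(a,b)\,\nabla_a^2\nabla_b^2\{R_s(b-a)v(a,b)\}.
\]
By the product rule, $\cB_sF$ is a sum of sixteen terms of the form
\begin{equation}\label{term}
\pm\sum_h\partial^lR_s(h+j)H(h),\qquad H(h)=\sum_{a=1}^{T-1}v_l(a,a+h)F(a,a+h).
\end{equation}
Here $0\le l\le4$, $j$ is bounded, and $v_l$ is a mixed difference of $v$ of order $4-l$ at boundedly shifted arguments. The function $H$ does not depend on $s$, and it vanishes for $|h|>T-2$.

If $1\le a,a+h<T$, then $a$ and $a+h$ each lie within $n(h)$ of $0$ or $T$. So $|\partial^iw|\le CTn^{1-i}$ near both points. Together with \eqref{phi-b}, this gives $|v_l(a,a+h)|\le Cn^{l-5}$.

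For $a\le b$ we have $F(a,b)=-f((0,a],(b,T])$, and both intervals have length at most $n(b-a)$. Hence $E|F(a,a+h)|\le C\nu n$ by \eqref{f-bound}. The sum defining $H(h)$ has fewer than $n$ nonzero terms, so
\begin{equation}\label{H-b}
E|H(h)|\le C\nu n^{l-3}.
\end{equation}
The bounds for $v_l$ and $H$ carry an extra factor $T$ when $l=0$ and $h$ is one of a bounded number of lags near $0$.

{\it Step 3: the terms with $l\le3$.} By \eqref{R-b} and \eqref{H-b}, the expected maximum over $s$ of the modulus of \eqref{term} is at most $C\nu T$. By \eqref{R-inc} and \eqref{H-b}, its increment from $s$ to $s+1$ has $L^1$ norm at most $C\nu$. The exceptional lags contribute no more than these bounds. So these terms contribute at most $C\nu k$ to \eqref{corr}.

{\it Step 4: the term with $l=4$.} Now $|H(h)|\le C\max|F|$ for all $h$, and $E\max|F|\le C\nu T$. By \eqref{R4}, the term \eqref{term} is a combination of seven values of $H$. The coefficients are bounded and Lipschitz in $s/T$. This proves the first claim of the lemma, and it shows that the change in the coefficients contributes at most $C\nu k$ to \eqref{corr}.

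Three of the seven lags do not depend on $s$. The other four are bounded shifts of $\pm s$ and $\pm(T-s)$. It remains to prove
\begin{equation}\label{H-inc}
E\max_{|i|\le k}|H(h+i)-H(h)|\le C\nu T^{1/4}k^{3/4}
\end{equation}
when $n(h+i)\ge cT$ for all $|i|\le k$. On these diagonals $|v_4|\le C/T$, and the first differences of $v_4$ are at most $C/T^2$. Put $\chi(a)=v_4(a,a+h)$ and $F_i(a',a)=F(a',a+h+i)-F(a',a+h)$. Then
\[
\Big|H(h+i)-H(h)-\sum_{a=1}^{T-1}\chi(a)F_i(a,a)\Big|\le\frac{Ck}T\max|F| ,
\]
and the right side has mean at most $C\nu k$.

Split $\{1,\dots,T-1\}$ into at most $2T/\lambda$ consecutive blocks of length at most $\lambda=\lceil(kT)^{1/2}\rceil$. Let $a^*$ be the first point of the block that contains $a$, and write
\begin{align*}
\chi(a)F_i(a,a)={}&\chi(a)\{F_i(a,a)-F_i(a^*,a)\}+\{\chi(a)-\chi(a^*)\}F_i(a^*,a)\\
&+\chi(a^*)F_i(a^*,a).
\end{align*}
We sum over $a$, take the maximum over $|i|\le k$, and apply \eqref{f-bound}. The first part has mean at most $C\nu(\lambda k)^{1/2}$. The second has mean at most $C(\lambda/T)\nu(Tk)^{1/2}$. In the third, the sum over a block $[a_1,a_2)$ telescopes:
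\[
\Big|\sum_{a=a_1}^{a_2-1}F_i(a_1,a)\Big|\le\sum_{|m|\le k}|F(a_1,a_2+h+m)-F(a_1,a_1+h+m)| .
\]
The right side has mean at most $Ck\nu(T\lambda)^{1/2}$, so the third part contributes at most $C\nu k(T/\lambda)^{1/2}$. All three bounds are at most $C\nu T^{1/4}k^{3/4}$, and \eqref{H-inc} follows.
\end{proof}

Put $\Lambda_t(s)=F(t,s)-F(t,t)$. Then $F(s,s)-F(t,t)=2\Lambda_t(s)+f(J,J)$, where $J$ is the interval between $s$ and $t$. So \eqref{f-bound} and Lemma \ref{l-corr} give $E\max|\cE|\le C\nu T$. They also give, for $\epsilon T\le t\le(1-\epsilon)T$ and $1\le k\le T$,
\begin{align}
E\max_{|s-t|\le k}|\Lambda_t(s)|&\le C\nu(Tk)^{1/2},\label{lin}\\
E\max_{|s-t|\le k}|\cE(s)-\cE(t)-2\Lambda_t(s)|&\le C\nu(Tk)^{1/2}(k/T)^{1/4}.\label{rem}
\end{align}
On $[\epsilon T,(1-\epsilon)T]$ we have $|\bar\cE(s)-\cE(s)|\le C|s-t_0|\max|\cE|/T$. Hence, for $t=t_0$ and $s$ in that range, \eqref{rem} also holds with $\bar\cE$ in place of $\cE$.

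\begin{proof}[Proof of Theorem \ref{th-rate}]
We use the standard peeling argument (van der Vaart and Wellner, 1996, Section 3.2). Suppose that $2^jk\le|\hat t-t_0|<2^{j+1}k$. Then Lemma \ref{l-sig}(i) gives
\[
\max_{|s-t_0|\le2^{j+1}k}|\cE(s)-\cE(t_0)|\ge c\Delta T2^jk .
\]
By \eqref{lin}, \eqref{rem} and Markov's inequality, this event has probability at most
\[
\frac{C\nu(T2^jk)^{1/2}}{\Delta T2^jk}=C2^{-j/2}(M/k)^{1/2}.
\]
Summing over $j\ge0$ proves \eqref{rate}.

For $\bar t$ we may assume $k\le T$. Outside an event of probability at most $C(M/T)^{1/2}$ we have $|\hat t-t_0|\le\alpha T/2$. The search range then lies in $[\alpha T/4,(1-\alpha/4)T]$ and contains every $t$ with $|t-t_0|\le\alpha T/4$. Now repeat the argument with $\bar\psi_T$, $\bar\cE$ and Lemma \ref{l-sig}(ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{xi-f} and $\Sigma^2\le\Gamma\Delta$ we have $M\le M^*+(M^*)^2/T$. So $M\le2M^*$ if $M^*\le T$, and otherwise (a) is trivial. Condition \eqref{new} is equivalent to $M^*/T\to0$, which gives (b). The conditions of (c) say that $M\to0$, so (c) follows from \eqref{rate} with $k=1$.
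\end{proof}

\begin{proof}[Proof of Theorem \ref{th-low}]
Put a prior on $\{|\delta|^2=\Delta\}$, and let $P_0$ and $P_1$ be the resulting laws of the data when $t_0=t+k$ and $t_0=t$. The two error probabilities add up to at least $\int\min(dP_0,dP_1)$. By Lemma 2.6 of Tsybakov (2009) and Jensen's inequality,
\[
\int\min(dP_0,dP_1)\ge\tfrac12\exp\Big(-\int\log\frac{dP_1}{dP_0}\,dP_1\Big)\ge\frac1{2\mathcal X},\qquad \mathcal X=\int\frac{(dP_1)^2}{dP_0}.
\]
It suffices to find a prior with $\mathcal X\le\exp(6k/M^*)$. One of the two terms of $M^*$ is at least $M^*/2$, and we give a prior for each term.

First, fix $\delta$ to be an eigenvector of the covariance matrix of $Z_t$ with eigenvalue $1+\Gamma$. Then $\mathcal X=\exp(k\Delta/(1+\Gamma))$.

Second, we use the random sign prior that is familiar from detection problems. The $\delta_i$ are independent and uniform on $\{\pm d\}$, where $d^2=\Delta/N$. Adding the independent noise $\gamma\eta_t$ cannot increase $\mathcal X$, so we may take $\gamma=0$. The panels are then independent.

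In panel $i$, the observations outside $(t,t+k]$ have the same law under $P_0$ and $P_1$. Given them, $\delta_i$ has mean $d\lambda_i$, where $\lambda_i=\tanh(d\sum_{s>t+k}X_{i,s})$. The likelihood ratio of the panel is the average of $\exp(\delta_i\sum_{t<s\le t+k}X_{i,s}-kd^2/2)$ over this conditional law of $\delta_i$. Let $\delta_i'$ be a conditionally independent copy of $\delta_i$. The second moment of the ratio under $P_0$ is
\[
E\exp(k\delta_i\delta_i')=\cosh(kd^2)+E\lambda_i^2\sinh(kd^2)\le\exp(k^2d^4/2+kd^2E\lambda_i^2).
\]
Since $E\lambda_i^2\le\min(1,Td^2+T^2d^4)\le2Td^2$, we get $\mathcal X\le\exp(3NkTd^4)=\exp(3kT\Delta^2/N)$. One of the two priors therefore gives the required bound.
\end{proof}

Let $\tau_t=|\Omega^{1/2}Q(t)|$, so that $\tau_{t_0}^2=r_0^2\tilde\Xi$. We write $A\asymp_PB$ if $A/B$ and $B/A$ are both $O_P(1)$. The definition of $f$ and Assumption \ref{as-m} give, for $J\subset\mathbb T$,
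\begin{equation}\label{f-lin}
f((0,t],J)=\sum_{s=1}^T\pi_t(s)K(\{s\},J)-r(t,t_0)\delta^\top Z(J)+O_P(\nu|J|).
\end{equation}
Indeed, the omitted terms are $|J\cap(t_0,T]|\sum_s\pi_t(s)\delta^\top Z_s$ and $-(|J|/T)\sum_s\pi_t(s)K^*(\{s\},\mathbb T)$.

\begin{lemma}\label{l-gauss}
Suppose that Assumption \ref{as-g} also holds. Let $\epsilon T\le t\le(1-\epsilon)T$ and $k=o(T)$. Let $J_1,\dots,J_L$ be disjoint subintervals of $(t-k,t+k]$ with $\min_l|J_l|\to\infty$. Then there are independent standard normal variables $\cN_1,\dots,\cN_L$, and a variable $\tau^*\asymp_PT\Xi^{1/2}$ independent of them, such that
\[
\tau_t=\tau^*(1+o_P(1)),\qquad f((0,t],J_l)=|J_l|^{1/2}\tau^*(\cN_l+o_P(1)).
\]
\end{lemma}

\begin{proof}
Let $x=t/T$, $I_1=(0,t-k]$ and $I_2=(t+k,T]$. Apply Assumption \ref{as-g} to $I_1,I_2,J_1,\dots,J_L$, obtaining $G_1,\dots,G_{L+2}$. Put
\[
G=-r(t,t_0)\delta+(1-x)|I_1|^{1/2}G_1-x|I_2|^{1/2}G_2,\qquad \tau^*=|\Omega^{1/2}G| .
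\]
For $J=J_l$, the sum in \eqref{f-lin} equals $(1-x)K(I_1,J_l)-xK(I_2,J_l)+O_P(\nu(k|J_l|)^{1/2})$. Since $\nu T^{1/2}=T\Xi^{1/2}$ and $k=o(T)$, it follows that
\[
f((0,t],J_l)=|J_l|^{1/2}\{G^\top G_{l+2}+o_P(T\Xi^{1/2})\}.
\]
Given $G$, the variables $\cN_l=G^\top G_{l+2}/\tau^*$ are independent and standard normal.

Assumption \ref{as-g}, applied to the intervals $(t-k,t]$ and $(t,t+k]$, shows that $|\Omega^{1/2}Z(I)|=O_P(\nu k^{1/2})$ for each of them. Hence $|\tau_t-\tau^*|\le|\Omega^{1/2}(Q(t)-G)|=o_P(T\Xi^{1/2})$.

It remains to find the order of $\tau^*$. We have
\[
E(\tau^*)^2\asymp T^2\delta^\top\Omega\delta+T\tr(\Omega^2)\asymp T^2\Xi ,
\]
which gives the upper bound. For the lower bound, note that in an eigenbasis of $\Omega$ the coordinates $y_i$ of $\Omega^{1/2}G$ are independent normal variables, with means $m_i$ and variances $s_i^2$, say. For $\lambda>0$,
\[
Ee^{-\lambda y_i^2}=(1+2\lambda s_i^2)^{-1/2}\exp\Big(-\frac{\lambda m_i^2}{1+2\lambda s_i^2}\Big)\le(1+2\lambda Ey_i^2)^{-1/2}.
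\]
Thus $E\exp(-\lambda(\tau^*)^2)\le(1+2\lambda E(\tau^*)^2)^{-1/2}$. Taking $1/\lambda=uE(\tau^*)^2$ in Markov's inequality gives $P\{(\tau^*)^2\le uE(\tau^*)^2\}\le2u^{1/2}$ for all $u>0$. So $\tau^*\asymp_PT\Xi^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-lim}]
Let $\zeta_T=(\tilde\Xi/\Xi)^{1/2}=\tau_{t_0}/(r_0\Xi^{1/2})$. By Lemma \ref{l-gauss}, $\zeta_T\asymp_P1$. It is enough to prove the theorem along subsequences on which $\zeta_T\toD\zeta$, where $0<\zeta<\infty$ a.s.

Fix $A>0$, and note that $T\Delta M=\nu(TM)^{1/2}$. By Lemma \ref{l-sig}(iii) and \eqref{rem}, uniformly in $|u|\le A$,
\[
\frac{U(t_0+\lfloor uM\rfloor)-U(t_0)}{2r_0\Delta M}=W_T(u)-g_\vartheta(u)+o_P(1),
\]
where
\[
W_T(u)=\frac{\Lambda_{t_0}(t_0+\lfloor uM\rfloor)}{r_0(\Xi M)^{1/2}}.
\]
The increments of $\Lambda_{t_0}$ are the sums $f((0,t_0],J)$. So Lemma \ref{l-gauss} shows that the finite dimensional distributions of $(\zeta_T,W_T)$ converge to those of $(\zeta,\zeta W)$, with $W$ independent of $\zeta$. By \eqref{f-bound},
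\[
|W_T(u)-W_T(u')|\le O_P(1)(|u-u'|+1/M)^\beta
\]
uniformly on $[-A,A]$. Hence the convergence holds in the uniform topology.

The process $\zeta W-g_\vartheta$ has an a.s.\ unique maximizer on $[-A,A]$ and on $\mathbb R$, and the two agree for large $A$. By Theorem \ref{th-rate}, $P\{|\hat t-t_0|\geq AM\}\le CA^{-1/2}$. We apply the continuous mapping theorem on $[-A,A]$ and then let $A\to\infty$. This gives
\[
\big(\zeta_T,(\hat t-t_0)/M\big)\toD\big(\zeta,\argmax_u\{\zeta W(u)-g_\vartheta(u)\}\big).
\]
Given $\zeta$, Brownian scaling shows that the last argmax is distributed as $\zeta^2\argmax_u\{W(u)-g_\vartheta(u)\}$. Since $M\zeta_T^2=\tilde\Xi/\Delta^2$, \eqref{lim-hat} follows. The same argument with $\bar\psi_T$ and $\bar\cE$ proves \eqref{lim-bar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-int}]
Here $\nu/(T\Delta)=(M/T)^{1/2}\to0$. So Lemma \ref{l-sig}(iii), \eqref{rem} and \eqref{f-lin} give, for each fixed $j$,
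\[
\{U(t_0+j)-U(t_0)\}/(2r_0\Delta)=\mathcal L(j)-g_\vartheta(j)+o_P(1).
\]
By the portmanteau theorem, $\limsup P\{\hat t-t_0=j\}$ is at most the probability that $j$ maximizes $\mathfrak G-g_\vartheta$ over $[-A,A]$, for every $A\geq|j|$. Letting $A\to\infty$ gives upper bounds that sum to one over $j$. Since $\hat t-t_0$ is tight by Theorem \ref{th-rate}, the probabilities converge to these bounds. The proof for $\bar t$ is the same.
\end{proof}

\begin{proof}[Proof of Remark \ref{rem-norm}]
By the proof of Lemma \ref{l-gauss}, $\tilde\Xi=y^\top\Omega y+o_P(\Xi)$, where
\[
y=\delta+(Tq(\theta))^{-1/2}(\Omega_e^{1/2}G'+\gamma\cN)
\]
and $(G',\cN)$ is standard normal. We have $y^\top\Omega y=y^\top\Omega_ey+(\gamma^\top y)^2$. The quantities $\Gamma/T$, $N^{1/2}/T$ and $(\Delta/T)^{1/2}$ are all $O(\Xi/N^{1/2})$. Expanding both terms and applying Chebyshev's inequality therefore gives \eqref{norm-f}.
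\end{proof}

\begin{proof}[Proof of Remark \ref{rem-old}]
(i) By \eqref{QQ}, $|Q(t)|^2=\Delta r^2(t,t_0)+F_\rho(t,t)+F(t,t)$. Also
\[
|F_\rho(t+1,t+1)-F_\rho(t,t)|\le8\sum_{h<T}|\rho(h)|=o(T\Delta).
\]
So $r^2(t,t_0)+F_\rho(t,t)/\Delta$ has the properties of $\psi_T$ in Lemma \ref{l-sig}(i) and (iii), for large $T$ and with $\theta$ in place of $\vartheta$. The bound \eqref{rem} holds for $F(t,t)$ in place of $\cE(t)$. The proofs above then apply unchanged.

(ii) Let $\rho_0$ and $\rho_1>0$ be the autocovariances of one panel at lags $0$ and $1$, and let $x=t/T$. Then
\[
F_\rho(t,t)=NT(\rho_0+2\rho_1)q(x)-2N\rho_1(1-q(x)).
\]
Under \eqref{new}, the other two terms of $|Q(t)|^2$ are $O_P(T^2\Delta)$ uniformly in $t$. If $T\Delta/N\to0$, then $|Q(t)|^2/(NT)$ converges uniformly to $(\rho_0+2\rho_1)q(x)$. If $T^2\Delta/N\to0$, then $|Q(t)|^2/q(x)$ equals a constant minus $2N\rho_1(1+o_P(1))/q(x)$, uniformly in $t$. In both cases the maximizing $x$ tends to $1/2$.
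\end{proof}

\begin{proof}[Proof of Lemma \ref{tools}]
(i) We use the usual dyadic decomposition. Every $I'\subset I$ is a disjoint union of dyadic intervals, with at most two of each length. The interval $I$ contains at most $|I|2^{-a}$ dyadic intervals of length $2^a$. Bounding a maximum by an $\ell^p$ sum, we get
\[
\|[y]_{I,J}\|_p\le4A\sum_{2^a\le|I|,\ 2^b\le|J|}\Big(\frac{|I||J|}{2^{a+b}}\Big)^{\beta+1/p}2^{(a+b)/2}\le CA(|I||J|)^{1/2},
\]
because $\beta+1/p<1/2$. The bound for $x$ is the case of a single index.

(ii) Apply \eqref{burk} to the centered diagonal terms. The terms $x_i\sum_{j<i}H_{ij}y_j$ are martingale differences in $i$. Applying \eqref{burk} in $i$ and then in $j$ bounds the $L^p$ norm of their sum by $CAA'\|H\|_{\rm F}$. The terms with $j>i$ are handled in the same way.
\end{proof}

\section{Proof of Theorem \ref{th-ci}}\label{app-b}

By Theorem \ref{th-rate}, $\hat t/T\toP\theta$, so $T^{-2}\omega^2(\hat t/T)\psi_T(\hat t)\toP1$. Also $\max|\cE|=O_P(\nu T)=o_P(T^2\Delta)$. Hence $\hat\Delta/\Delta\toP1$.

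Consider a nonrandom $s\in\mathcal G\cap[\epsilon T,(1-\epsilon)T]$ with $|s-t_0|\ge b$. The last condition excludes at most one point of $\mathcal G$, which has no effect below. On each side of $t_0$, $\psi_T$ is a polynomial with bounded second derivative. So the drift contributes $O(\Delta b^2)$ to $D(s)$. This is $o(T(\Xi b)^{1/2})$, since $b^{3/2}/(TM^{1/2})\to0$. Then \eqref{rem} gives
\begin{equation}\label{D}
D(s)=2f((0,s],(s,s+b])-2f((0,s],(s-b,s])+o_P(T(\Xi b)^{1/2}).
\end{equation}
Lemma \ref{l-gauss} with $t=s$ now yields $|D(s)|\asymp_PT(\Xi b)^{1/2}$. This holds along every sequence of such points $s$, and hence uniformly in $s$.

Given $u>0$, we can therefore choose $A$ such that, for large $T$ and all these $s$,
\[
P\{|D(s)|/(T(\Xi b)^{1/2})\notin[1/A,A]\}\le u .
\]
By Markov's inequality, the probability that this event occurs for more than a third of the points of $\mathcal G\cap[T/4,3T/4]$ is at most $3u+o(1)$. Thus $V([T/4,3T/4])\asymp_P\Xi$, and so
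\begin{equation}\label{ell}
\ell\asymp_P\ell_0=(TM)^{1/2}.
\end{equation}
Note that $\ell_0/T\to0$, $\ell_0/b\to\infty$ and $\hat t-t_0=O_P(M)=o_P(\ell_0)$.

Now fix $A>0$ and $y>0$, and consider the points $s$ as above with $|s-t_0|\le A\ell_0$. By \eqref{f-bound}, replacing $(0,s]$ with $(0,t_0]$ in \eqref{D} causes an error $O_P(\nu(\ell_0b)^{1/2})=o_P(T(\Xi b)^{1/2})$. For two distinct points $s,s'\in\mathcal G$, the four intervals of length $b$ are disjoint. Hence Lemma \ref{l-gauss} with $t=t_0$ shows that $(D(s),D(s'))/((8b)^{1/2}\tau_{t_0})$ tends to a standard normal pair, along every sequence of such pairs. The bounded variables
\[
\chi_s=\one\{|D(s)|\le y(8b)^{1/2}\tau_{t_0}\}-(2\Phi(y)-1)
\]
therefore satisfy $\max_{s\ne s'}|E\chi_s\chi_{s'}|\to0$. Computing the second moment, we get for fixed $-A\le u<u'\le A$ that
\[
\frac b{\ell_0}\sum_{s\in\mathcal G\cap[t_0+u\ell_0,\,t_0+u'\ell_0]}\chi_s\toP0 .
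\]
Since $|\chi_s|\le1$, approximating $u$ and $u'$ from a finite grid makes this convergence uniform in $u$ and $u'$.

By \eqref{ell}, the window $[\hat t-\ell,\hat t+\ell]$ is such an interval, with $u'-u\ge1/A$, with probability close to one when $A$ is large. So the empirical distribution function of $|D(s)|/((8b)^{1/2}\tau_{t_0})$ over this window converges in probability to $2\Phi(y)-1$ at every $y>0$. Its median therefore converges to $z$. Finally, $\tau_{t_0}^2=r_0^2\tilde\Xi$ and $r(\hat t,\hat t)/r_0\toP1$, so $\hat\Xi/\tilde\Xi\toP1$. The last claim of the theorem follows from \eqref{lim-bar}. \qed

\end{document}
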